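\documentclass[11pt,a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{erem}{Remark}

\def\kk{\Bbbk}
\def\La{\Lambda}\def\la{\lambda}\def\Ga{\Gamma}
\def\bL{\mathbf L}\def\bD{\mathbf D}\def\bB{\mathbf B}\def\bW{\mathbf W}
\def\dP{\mathfrak P}\def\dE{\mathfrak E}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fr{\mathfrak r}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\Mat{\operatorname{Mat}}\def\tr{\operatorname{tr}}

\begin{document}
\title[Derived tame local and two-point algebras]{A short proof of the classification of derived tame local and two-point algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
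\subjclass[2020]{Primary 16G60; secondary 16E35, 16G20}

\begin{abstract}
We reprove the Bekkert--Drozd--Futorny classification of derived tame complete algebras with one or two simple modules. A count of parameters replaces the classifications of tame algebras used in the original proof. We also correct the list of derived discrete algebras.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\kk$ is an algebraically closed field. An \emph{algebra} is the quotient of the completed path algebra of a finite connected quiver by a closed ideal contained in the square of the arrow ideal. It is \emph{local} or \emph{two-point} if the quiver has one or two vertices, respectively.

A finite dimensional algebra is tame or wild \cite{d0}, and the same alternative holds for its derived category \cite{bd} (see also \cite{gk}). Deciding which case occurs is laborious even for small quivers. For modules, see \cite{r} in the local case and \cite{bh,han,hm} in the two-point case. For derived categories, Bekkert, Drozd and Futorny \cite{bdf} settled both cases without assuming finite dimension. We give a simpler proof of their two theorems.

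\begin{ThA}
Up to isomorphism, the derived tame local algebras are
\begin{gather*}
\bL_1=\kk,\qquad \bL_2=\kk[x]/(x^2),\qquad \bL_3=\kk[[x]],\\
\bL_4=\kk[[x,y]]/(xy),\qquad \bL_5=\kk\langle\langle x,y\rangle\rangle/(x^2,y^2).
\end{gather*}
Only the first three are derived discrete, and only the first is derived finite.
\end{ThA}

\begin{ThB}
Let $A$ be a two-point algebra.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is derived tame;
\item[(ii)] $A$ is gentle, or nodal, or isomorphic to $\bD_1$ or $\bD_2$;
\item[(iii)] $A$ is isomorphic to an algebra of Table~\ref{list}.
\end{enumerate}
\item The derived discrete ones are $(1)$, $(3)$--$(5)$ and $(10)$--$(13)$.
\item The only derived finite one is $(1)$.
\end{enumerate}
\end{ThB}

\begin{erem}
Two points in the arXiv version of \cite{bdf} need correction.
\begin{itemize}
\item It also lists $(16)$ and $(17)$ as derived discrete. They are not: Section~\ref{s35} exhibits a one-parameter family over each. For $(16)$ this also follows from \cite{v}.
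\item Its definition of derived tameness allows finitely many families and exceptions in each vector rank. Read literally, this excludes $A=\kk[[x]]$. Indeed, the complexes $A\xrightarrow{x^n}A$ have the same rank, and a family over $A\otimes\kk[\tau,f^{-1}]$ contains only finitely many of them. We therefore require finiteness modulo each power of the radical. Nothing changes in finite dimension, and an algebra which is not derived tame in our sense is not derived tame in the literal sense either.
\end{itemize}
\end{erem}

To show that the lists are complete, \cite{bdf} uses Drozd's theorem that tame pure noetherian algebras are nodal \cite{d1}, an enumeration of nodal algebras, known lists of wild two-point algebras, and wild boxes. We use none of these. Each algebra off the lists is excluded by a negative value of a Tits form. There are two new steps. Proposition~\ref{regular} treats at once all quivers with two arrows in and out of every vertex, by finding an element $t$ with $tJ=J^2=Jt$, where $J$ is the radical. Lemma~\ref{comb} replaces the boxes by a single tree. The only classification we quote is Bondarenko's theorem on bunches of semichains. It is needed only to show that the listed algebras are tame, and \cite{bdf} depends on it as well, through \cite{bm,bud}.

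The other ingredients are known. The parameter count goes back to Tits, and Lemma~\ref{modules} is a form of the covering technique \cite{g}. Our test quivers $\bW_1,\bW_2$ are variants of those in \cite{bdf}, while $\bW_3,\bW_4$ come from coverings of wild algebras of the kind found in \cite{d,r,hm}. The ring $\End(J)$ is central to \cite{d1}. The reduction in Section~\ref{s22} is that of Burban and Drozd \cite{bud,bud2}; for gentle algebras see also \cite{bm,bt}. Section~\ref{s23} is an explicit form of the tilting argument of \cite{bdf}. Fonseca and Xin \cite{fx} recently characterized the derived tame finite dimensional monomial algebras by Euler forms. Their proof rests on the classification of derived tame tree algebras, and we do not use their result.

Section~\ref{s1} contains the definitions and the parameter count. Section~\ref{s2} shows that the listed algebras are derived tame. Section~\ref{s3} shows that there are no others and completes the proofs.

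\section{Derived representation type}\label{s1}

Let $A=\widehat{\kk Q}/I$ have radical $J$, and put $K=A/J$ and $P_i=Ae_i$. We compose paths from left to right and write maps of projective modules on the right. Thus an arrow $i\to j$ lies in $e_iAe_j=\Hom(P_i,P_j)$. Any elements of the spaces $e_iJe_j$ which form a basis of $J/J^2$ may serve as the arrows.

A \emph{complex} is a bounded complex of finitely generated projective modules. It is \emph{minimal} if its differential has entries in $J$. Every complex is the sum of a contractible complex and a minimal one, its \emph{minimal part}, which depends only on the homotopy type. The \emph{vector rank} records the multiplicity of each $P_i$ in each degree, and the \emph{total rank} is the sum of these numbers.

A \emph{rational family} $P$ is defined like a minimal complex, but with entries in $J\widehat\otimes\mathsf R=\varprojlim (J/J^N)\otimes\mathsf R$, where $\mathsf R=\kk[\tau,f^{-1}]$ for a polynomial $f\ne0$. Substituting for $\tau$ the Jordan block of size $m$ and eigenvalue $\la$, where $f(\la)\ne0$, gives a minimal complex $P(m,\la)$.

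\begin{defin}\label{tame}
$A$ is \emph{derived tame} if there are countable sets $\dP$ of rational families and $\dE$ of minimal complexes such that:
\begin{enumerate}
\item[(a)] every indecomposable minimal complex is isomorphic to a member of $\dE$ or to some $P(m,\la)$ with $P\in\dP$;
\item[(b)] for every $N$, the members of $\dP\cup\dE$ of any given vector rank have finitely many reductions modulo $J^N$.
\end{enumerate}
It is \emph{derived discrete} if one can take $\dP=\emptyset$. It is \emph{derived finite} if it has finitely many indecomposable minimal complexes up to shift and isomorphism.
\end{defin}

The duality $\Hom(-,A)$ carries these properties to $A^{\mathrm{op}}$. This is what we use when we say ``dually''.

\begin{lemma}\label{corner}
Suppose that $\La_i=e_iAe_i$ is topologically finitely generated. If $A$ is derived tame or derived discrete, so is $\La_i$.
\end{lemma}

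\begin{proof}
Complexes over $\La_i$ are the complexes over $A$ that involve only $P_i$. The powers of the radical of $\La_i$ are closed and of finite codimension, hence open. So they define the same topology as the ideals $e_iJ^Ne_i$.
\end{proof}

Let $\Ga$ be a finite quiver without oriented cycles, equipped with $\rho(v,w)$ relations from $v$ to $w$ for each pair of vertices. Its representations are understood to satisfy the relations. Its \emph{Tits form} is
\[
q(d)=\sum_v d_v^2-\sum_{v\to w}d_vd_w+\sum_{v,w}\rho(v,w)\,d_vd_w .
\]

\begin{lemma}\label{count}
Let $A$ be derived tame and fix $N$. Suppose that to the representations $M$ of $\Ga$ we attach either minimal complexes $C(M)$ over $A$, or modules $C(M)$ over $A/J^N$. Assume that:
\begin{enumerate}
\item[(a)] the vector rank, or dimension, of $C(M)$ is linear in the dimension vector of $M$, and its matrices are polynomial in those of $M$;
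\item[(b)] each isomorphism class of $C(M)/J^NC(M)$ arises from only finitely many isomorphism classes of $M$.
\end{enumerate}
Then $q(d)\ge0$ for every dimension vector $d$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the variety of representations of dimension vector $nd$, and put $g=n^2\sum d_v^2$. Krull's principal ideal theorem gives $\dim\mathcal X\ge g-n^2q(d)$. Isomorphism classes in $\mathcal X$ have dimension at most $g$.

Modulo $J^N$ and up to isomorphism, the minimal complexes of a given vector rank lie in finitely many algebraic families, with at most one parameter for each indecomposable summand. A module of dimension $s$ over $A/J^N$ is the cokernel of the reduction of a two-term minimal complex of total rank at most $(1+\dim A/J^N)s$. So in both cases all the objects $C(M)/J^NC(M)$ with $M\in\mathcal X$ are obtained from the points of a variety $\mathcal T$ of dimension at most $cn$, where $c$ is independent of $n$.

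The pairs of points of $\mathcal X$ and $\mathcal T$ that yield isomorphic objects form a constructible set. It maps onto $\mathcal X$, and by (b) its fibres over $\mathcal T$ have dimension at most $g$. Hence $-n^2q(d)\le cn$ for all $n$.
\end{proof}

\section{Some classes of algebras}\label{s2}

\subsection{The list}\label{s21}

Table~\ref{list} keeps the numbering of Table~2 of \cite{bdf}, and $\bB$ is the algebra $(9)$ of their Table~1. Paths are composed in the opposite order there, but the list is closed under passing to opposite algebras.

\begin{table}[ht]
\caption{Derived tame two-point algebras}\label{list}
\renewcommand\arraystretch{1.25}
\[
\begin{array}{|l|l|}
\hline
\text{Arrows}&\text{Relations}\\ \hline
c\colon1\to2 & (1)\ \text{none}\\ \hline
a,b\colon1\to2 & (2)\ \text{none}\\ \hline
a\colon1\to2,\ b\colon2\to1 & (3)\ \text{none};\quad (4)\ ab;\quad (5)\ ab,ba\\ \hline
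a,b\colon1\to2,\ c\colon2\to1 & (6)\ ac,cb;\quad (7)\ ac,ca\\ \hline
a,b\colon1\to2,\ c,d\colon2\to1 & (8)\ ac,bd,ca,db;\quad (9)\ ac,bd,cb,da\\ \hline
a\colon1\to1,\ c\colon1\to2 & (10)\ a^2;\quad (11)\ ac\\ \hline
c\colon1\to2,\ b\colon2\to2 & (12)\ b^2;\quad (13)\ cb\\ \hline
a\colon1\to1, & (14)\ a^2,cb;\quad (15)\ ab,ca;\\
b\colon1\to2,\ c\colon2\to1 & (16)\ a^2,cb,bc;\quad (17)\ ab,ca,bc\\ \hline
a\colon1\to1,\ b\colon2\to2, & (18)\ a^2,b^2;\quad (19)\ a^2,cb;\\
c\colon1\to2 & (20)\ ac,b^2;\quad (21)\ ac,cb;\\
 & \bD_1\colon a^2,\,ac-cb;\quad \bD_2\colon b^2,\,ac-cb\\ \hline
a\colon1\to1,\ b\colon2\to2, & (22)\ a^2,dc,b^2,cd;\quad (23)\ a^2,dc,cb,bd;\\
c\colon1\to2,\ d\colon2\to1 & (24)\ ac,da,cb,bd;\\
 & \bB\colon a^2-cd,\ b^2-dc,\ ac-cb,\ bd-da\\ \hline
\end{array}
\]
\end{table}

Put $S=\kk[[t]]$. Sending $a,b,c,d$ to $te_{11},te_{22},te_{12},te_{21}$ identifies $\bB$ with
$\left(\begin{smallmatrix}S&tS\\ tS&S\end{smallmatrix}\right)$.

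\subsection{Gentle and nodal algebras}\label{s22}

The algebra $A$ is \emph{gentle} if, for a suitable choice of arrows, the following hold. At most two arrows start and at most two end at each vertex. The ideal $I$ is generated by paths of length two. On each side, every arrow has at most one zero and at most one nonzero continuation by an arrow. The algebras $\bL_1$--$\bL_5$ and $(1)$--$(24)$ are gentle.

The algebra $A$ is \emph{nodal} if it lies in a ring $H$ with the same radical $J$, such that $\dim(H/J)e_i\le2$ for all $i$ and $H$ is Morita equivalent to the completed path algebra of a disjoint union $\Delta$ of oriented cycles. This is the definition of \cite{bdf}, with the hereditary ring $H$ made explicit by the structure theorem \cite{mi}. The algebra $\bB$ is nodal, with $H=\Mat(2,S)$.

A gentle algebra has the same description if $\Delta$ may also contain linearly oriented lines. To see this, split each vertex of $Q$ into two where necessary, so that each copy receives at most one arrow and emits at most one, and exactly the nonzero paths of length two remain composable.

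We quote the following case of the classification of representations of bunches of semichains.

\begin{theorem}[Bondarenko \cite{bo}; see also \cite{cb}]\label{bond}
Consider a finite collection of matrices over $\kk$. The rows of each are divided into linearly ordered stripes, and its columns form one or two stripes. Some row stripes are matched in pairs, and so are some of the column stripes that are alone in their matrix. Matched stripes have equal size. One may change the basis of a stripe, doing the same in the matched stripe. One may also add a multiple of a row to a row in a later stripe of the same matrix.

Then there is a set of rational one-parameter families, finitely many of each size, which yield all but finitely many indecomposable collections of each size on substituting Jordan blocks for the parameter. If each matrix has one column stripe, every family belongs to a closed walk on the stripes. This walk alternately passes to a matched stripe, and between a row stripe and the column stripe of one matrix.
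\end{theorem}

For a gentle algebra, call the two copies of a split vertex \emph{partners}. A \emph{band} is a cyclic sequence of nontrivial paths of $\Delta$, as many traversed forwards as backwards, each setting out from the partner of the vertex where the previous one stopped.

\begin{prop}\label{gentle}
Gentle and nodal algebras are derived tame. A gentle algebra without bands is derived discrete.
\end{prop}

\begin{proof}
Let $E_p$ $(p\in\Delta_0)$ be the indecomposable projective $H$-modules. Each $He_i$ is either one $E_p$ or a sum of two different ones. Each $E_p$ occurs for one or two vertices $i$, and in the latter case it is all of $He_i$ for both.

Let $C$ be a minimal complex over $A$. The ring $H$ is hereditary, and its finitely generated modules are sums of uniserial ones. So $H\otimes_AC$ is isomorphic to a sum $X$ of shifts of the \emph{elementary} complexes $E_p$ and $E_p\xrightarrow{w}E_{p'}$, where $w$ is a nontrivial path. Reducing an isomorphism $X\to H\otimes_AC$ modulo $J$ gives an invertible scalar matrix $\Phi_{p,n}$ for each $p$ and each degree $n$. An automorphism of $H\otimes_AC^n$ that is the identity modulo $J$ is an automorphism of $C^n$, since $J\subset A$. Hence $C$ is isomorphic to the complex obtained by conjugating the differential of $X$ by the matrices $\Phi$.

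Divide the columns of $\Phi_{p,n}$ according to the vertices $i$ for which $E_p$ occurs in $He_i$. Match the two stripes belonging to the same $i$ and $n$. Divide the rows according to the elementary summands of $X$ having $E_p$ in degree $n$, and match the two ends of each two-term summand. Order the row stripes thus: first the summands ending in $E_p$, by increasing length of $w$; then the one-term summand; then those starting in $E_p$, by decreasing length.

From each of these summands to each earlier one there is a chain map which is the identity on this $E_p$ and radical in the other degree. So every transformation allowed in Theorem~\ref{bond} comes from an automorphism of $X$ or a change of basis in $C$. Also, a decomposition of $\Phi$ decomposes $C$. Thus the families and exceptions of Theorem~\ref{bond}, with determinants inverted, give Definition~\ref{tame}(a). For gentle algebras the closed walks give bands.

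For a given vector rank there are finitely many patterns of stripes, and we use the same matrices whenever the pattern is the same. There are countably many $X$, with finitely many reductions modulo $J^N$. This gives (b).
\end{proof}

\subsection{The algebras $\bD_1$ and $\bD_2$}\label{s23}

\begin{lemma}\label{D}
The algebras $\bD_1$ and $\bD_2\cong\bD_1^{\mathrm{op}}$ are derived tame.
\end{lemma}

\begin{proof}
Put $\bar S=S/t^2S$. Then $\bD_1\cong\left(\begin{smallmatrix}\bar S&\bar S\\0&S\end{smallmatrix}\right)$. So a complex over $\bD_1$ is the cone of a chain map $\varphi\colon Y\to X/t^2X$, where $X$ and $Y$ are free complexes over $S$ and $\bar S$. Also $\bB\cong\left(\begin{smallmatrix}S&t^2S\\S&S\end{smallmatrix}\right)$. So a complex $C$ over $\bB$ is a free complex $X$ over $S$ with a subcomplex $Y\subset X/t^2X$ which is a direct summand in each degree. Let $F(C)$ be the cone of this inclusion. The functor $F$ is additive and preserves contractibility.

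Given any $\varphi$, add to $X$ the contractible complex with terms $\tilde Y^n\oplus\tilde Y^{n+1}$, where $\tilde Y^n$ is a free $S$-module lifting $Y^n$. Replace $\varphi$ by $y\mapsto(\varphi y,y,dy)$. This makes $\varphi$ split injective in each degree and preserves the homotopy type of the cone. Decomposing the resulting complex over $\bB$, we conclude:
\begin{itemize}
\item[$(*)$] every indecomposable minimal complex over $\bD_1$ is the minimal part of $F(C)$ for an indecomposable minimal $C$ which has at most twice its total rank and lies within distance one of its range of degrees.
\end{itemize}

Apply $F$ to the families and exceptional complexes of the nodal algebra $\bB$, and remove contractible summands by Gaussian elimination. For a family this may require inverting a polynomial. We put the members so lost among the exceptional complexes. Finally, keep only the results that satisfy the bounds in $(*)$. This gives Definition~\ref{tame}(a). The pivots and the polynomial can be chosen to depend only on the reduction modulo the radical. The result modulo any power of the radical then depends only on $C$ modulo some power. Together with the bounds in $(*)$, this gives (b).
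\end{proof}

\section{Classification}\label{s3}

In Sections~\ref{s31} and~\ref{s32}, $A$ is derived tame and has at most two vertices.

\subsection{Tests for tameness}\label{s31}

We use the following quivers, each with a dimension vector.

$\bW_1$: Let $\Sigma$ be a quiver in which every vertex meets exactly two arrows. Add a vertex, joined to $\Sigma$ by $\sigma$ arrows and $\rho$ relations. Dimension $2$ on $\Sigma$ and $1$ at the new vertex give $q=1-2(\sigma-\rho)$. This is negative if $\rho<\sigma$.

$\bW_2$: The \emph{comb} has arrows $U_{k-1}\to U_k$ and $U_{k-1}\to V_k$ for $1\le k\le5$, and no relations. Dimension $2$ at each $U_k$ and $1$ at each $V_k$ give $q=-1$.

$\bW_3$, $\bW_3'$: A square with two tails, in two orientations. With at most one relation, going from the source of the square to its sink, $q\le-1$.
\[
\xymatrix@R=.9em@C=1.3em{
&6\ar[dr]_x\ar[r]^y&4&2\ar[l]_x\ar[r]^y&1\\
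4\ar[ur]^y\ar[dr]_x&&4\\
&6\ar[ur]^y&4\ar[l]^y\ar[r]_x&2}
\qquad
\xymatrix@R=.9em@C=1.3em{
&6\ar[dr]_c\ar[r]^a&4\ar[r]^a&2\ar[r]^a&1\\
4\ar[ur]^a\ar[dr]_c&&4\\
&6\ar[ur]^b&4\ar[l]^b&2\ar[l]^b}
\]

$\bW_4$: In the following quiver label the horizontal arrows $a$ and the vertical arrows $c$, and impose the two relations $a^2c=0$. The top row contributes $12$ to $q$ and the rest contributes $-13$, so $q=-1$.
\[
\xymatrix@R=1em@C=1em{
2\ar[r]\ar[d]&4\ar[r]\ar[d]&6\ar[r]\ar[d]&8\ar[r]\ar[d]&7\ar[r]&6\ar[r]&5\ar[r]&4\ar[r]&3\ar[r]&2\ar[r]&1\\
1&2&2&2}
\]

\begin{lemma}[modules]\label{modules}
Let $\pi\colon\Ga\to Q$ be a morphism of quivers under which distinct arrows with a common source or a common target have distinct images. For each element of $I$ and each pair $v,w$, form the sum of its terms that lift to paths from $v$ to $w$. Give $\Ga$ relations which imply that all these sums vanish. Then $q(d)\ge0$ for every dimension vector $d$.
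\end{lemma}

\begin{proof}
The push-down $\pi_*M$, with spaces $\bigoplus_{\pi v=i}M(v)$, is a right module over some $A/J^N$. Its pull-back $\pi^*\pi_*M$ has at $v$ the space $\bigoplus_{\pi v'=\pi v}M(v')$. By the hypothesis on $\pi$, the terms with $v'=v$ form a direct summand isomorphic to $M$. So, by the Krull--Schmidt theorem, $\pi_*M$ determines $M$ up to finitely many possibilities. Apply Lemma~\ref{count} to $A^{\mathrm{op}}$.
\end{proof}

Next let the vertices of $\Ga$ be pairs $(n,i)\in\mathbb Z\times Q_0$. Let each arrow have the form $(n,i)\to(n+1,j)$ and carry a label in $e_iJe_j$. Assume that the arrows leaving degree $n$ are labelled by distinct arrows of $Q$, or else that there is just one, with nonzero label. Put
\[
C(M)^n=\bigoplus_iP_i\otimes M(n,i),\qquad d=\sum_\alpha \text{label}(\alpha)\otimes M(\alpha).
\]
Give $\Ga$ the relations expressing $d^2=0$. Thus $\rho(v,w)$ is the dimension of the span of the products of labels along the paths of length two from $v$ to $w$.

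\begin{lemma}[complexes]\label{complexes}
For large $N$, the complex $C(M)/J^NC(M)$ determines $M$ up to isomorphism. Hence $q(d)\ge0$ for every dimension vector $d$.
\end{lemma}

\begin{proof}
An isomorphism of complexes induces modulo $J$ an invertible map on each $M(n,i)$. Comparing the terms of lowest order in the differentials shows that these maps commute with the $M(\alpha)$. Apply Lemma~\ref{count}.
\end{proof}

For the third test suppose that $A$ is \emph{monomial}, that is, $I$ is generated by paths. A sequence $u=(u_1,\dots,u_l)$ of consecutive nontrivial nonzero paths is \emph{null} if $u_ku_{k+1}=0$ for all $k$. It defines a complex $P_u$ with $l+1$ indecomposable terms. Two null sequences $u,v$ with the same starting vertex \emph{diverge} if one of the following holds:
\begin{enumerate}
\item[(a)] neither of $u_1,v_1$ begins with the other;
\item[(b)] after possibly interchanging $u$ and $v$, we have $u_1=v_1w$ for a nontrivial path $w$, and $wu_2$ is a nonzero path which does not begin with $v_2$ (if $v$ has a second term).
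\end{enumerate}

\begin{lemma}[combs]\label{comb}
If $A$ is monomial, there is no triple $u,v,z$ in which $u$ and $v$ diverge, $v$ has no more terms than $u$, and $z$ is a path for which $(u,z,u)$ and $(z,v)$ are null.
\end{lemma}

\begin{proof}
We work modulo a high power of $J$. First, no chain map $f\colon P_s\to P_{s'}$ with $\{s,s'\}=\{u,v\}$ is invertible on the first term. Indeed, $s_1f_1=f_0s_1'$ would give $s_1'=s_1w$ for a path $w$ occurring in $f_1$. This is impossible in case (a). In case (b) it forces $s=v$ and $s'=u$. Then $wu_2$ occurs in $f_1u_2=v_2f_2$, where the right side is $0$ if $v$ has one term. This is a contradiction.

Let $M$ be a representation of the comb $\bW_2$. Form blocks
\[
P_u\otimes M(U_k)\ \oplus\ P_v\otimes M(V_k)\qquad(0\le k\le 5,\ M(V_0)=0),
\]
with both summands starting in degree $k(l+1)$. Map the last term of $P_u\otimes M(U_{k-1})$ to the first terms of the $k$-th block by $z$ times the two maps of $M$. This gives a minimal complex $C(M)$.

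An isomorphism $C(M)\to C(M')$ restricts to each block. By the first paragraph it is diagonal modulo $J$ in the first degree of the block. So it gives isomorphisms $M(U_k)\to M'(U_k)$ and $M(V_k)\to M'(V_k)$. Comparing coefficients of $u_1,\dots,u_l$ shows that the same map $M(U_k)\to M'(U_k)$ occurs, modulo $J$, in all degrees of the block. Comparing coefficients of $z$ now gives $M\cong M'$. This contradicts Lemma~\ref{count}.
\end{proof}

\begin{lemma}\label{first}
\begin{enumerate}
\item[(a)] At most two arrows start, and at most two end, at each vertex.
\item[(b)] Let $a$ be a loop at $1$, let $c\colon1\to2$ be an arrow, and let $\bar A$ be the quotient of $A$ by all other arrows. If $a$ is not nilpotent in $\bar A$, then $ac=0$ in $\bar A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use Lemma~\ref{modules}.
(a) Of three arrows with a common source, two are parallel. The three form either $\bW_1$ with $\sigma=1$, $\rho=0$, or three parallel arrows, for which $q(1,1)=-1$. Targets are treated dually.
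(b) Otherwise all relations of $\bar A$ follow from $a^2c=0$, and $\bW_4$ applies.
\end{proof}

\subsection{Two arrows in and out of every vertex}\label{s32}

\begin{prop}\label{regular}
If exactly two arrows start and exactly two end at every vertex, then $A$ is gentle or $A\cong\bB$.
\end{prop}

\begin{proof}
Put $G_m=J^m/J^{m+1}$, and let $R$ be the kernel of $G_1\otimes_KG_1\to G_2$. Let $\Sigma$ be the separated quiver, which has an arrow $(0,i)\to(1,j)$ for each arrow $i\to j$ of $Q$. Every vertex of $\Sigma$ meets exactly two arrows.

\smallskip
{\sc Step 1.} \emph{No $z\ne0$ satisfies $Jz=0$ or $zJ=0$. Hence $A$ has no nonzero finite dimensional one-sided ideal.}

Suppose $Jz=0$. We may assume $z\in e_iJe_j$. Add to $\Sigma$ an arrow $(1,i)\to(2,j)$ labelled $z$. This is $\bW_1$ with $\sigma=1$, $\rho=0$, contrary to Lemma~\ref{complexes}. The other case is dual.

\smallskip
{\sc Step 2.} \emph{There is $t\in J$ with $tJ=J^2=Jt$.}

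Attach to $\Sigma$ a vertex over $j$, using one or both of the arrows that end at $j$, and apply Lemma~\ref{modules} to this $\bW_1$. Using both arrows gives $\dim Re_j\ge2$, so $\dim G_2e_j\le2$. Omitting an arrow $y$ gives $Re_j\not\subset G_1\otimes y$, however the arrows are chosen.

Left multiplications by the elements of $G_1$ form a linear space of maps from the plane $G_1e_j$ to $G_2e_j$. Their images together span $G_2e_j$. Suppose that none is surjective. Then $\dim G_2e_j=2$ and all have rank at most one. A linear space of such maps has a common image line or a common kernel vector, and here it must be the latter. So $G_1y=0$ for some $y\neq0$ in $G_1e_j$. Replacing $y$ by a nonzero $e_iy$, we may take it to be an arrow. Then $Re_j=G_1\otimes y$, as both have dimension two. This is a contradiction.

Thus a general $t\in G_1$ satisfies $tG_1=G_2$, and dually $G_1t=G_2$. By completeness, a lift of $t$ to $J$ satisfies $tJ=J^2=Jt$.

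\smallskip
{\sc Step 3.} \emph{The ring $H$ of endomorphisms of the right module $J$ contains $A$, and $J=tH=Ht$.}

Since $tG_m=G_{m+1}$, the dimensions of the $G_m$ do not increase for $m\ge1$. So for large $m$, left multiplication by $t$ is injective on $G_m$, and hence on $J^m$. Its kernel on $A$ is therefore a finite dimensional right ideal, which is zero by Step~1. Dually, right multiplication by $t$ is injective.

Let $H$ act on the left. By Step~1, $A$ embeds in $H$ by left multiplication, and $hu=h(u)\in J$ for $h\in H$, $u\in J$. If $ht=0$, then $h(J)J=h(tJ)=0$, so $h=0$. For $u\in J$ we have $uJ\subset tJ$, so $w\mapsto t^{-1}(uw)$ is an element $h\in H$ with $th=u$. Conversely, for $h\in H$ we have $t(ht)\in J^2=Jt$, so $th\in J$. Thus $tH=J$. Finally, for $u\in J$ we have $tu\in Jt=tHt$, so $u\in Ht$.

Hence $J$ is an ideal of $H$, the ring $H$ is $J$-adically complete, and $th=\theta(h)t$ defines an automorphism $\theta$ of $H$. Multiplication by $t^m$ on either side identifies $\bar H=H/J$ with $G_m$ for $m\ge1$. In particular, $e_i\bar H$ and $\bar He_i$ have dimension two.

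\smallskip
{\sc Step 4.} \emph{$\bar H$ is semisimple.}

By the last statement there are two possibilities. Either $\bar H$ is the product of the algebras $e_i\bar He_i$, each isomorphic to $\kk^2$ or $\bL_2$. Or it has four one-dimensional components $e_i\bar He_j$; then it is $\Mat(2,\kk)$, or the two off-diagonal components span its radical. The product $\bL_2\times\kk^2$ cannot occur: $\theta$ would fix $e_1$ in $\bar H$, so $e_1$ would commute with $G_1=\bar Ht$ and $Q$ would be disconnected.

So if the radical $\fr$ of $\bar H$ is nonzero, then $\fr^2=0$, and all $e_i\fr$ and $\fr e_i$ have dimension one. Choose the arrows so that some of them, all denoted $x$, form a basis of $\fr t=t\fr\subset G_1$. Denote the others by $y$. One $x$ and one $y$ start at each vertex, and one of each ends there.

Every path $xx$ lies in $R$. The paths $yy$ span $G_2/\fr t^2$, whose dimension is their number. So they are independent there, and no element of $R$ involves them. As $\dim e_iR=2$, the space $e_iR$ is spanned by $xx$ and one combination of $xy$ and $yx$. The two permutations of $Q_0$ defined by $x$ and $y$ commute, so the labels on $\bW_3$ define a morphism $\bW_3\to Q$. The only relation imposed on $\bW_3$ is one relation on the square. This contradicts Lemma~\ref{modules}.

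\smallskip
{\sc Step 5.} Suppose $\bar H=\Mat(2,\kk)$. Lifting matrix units gives $H=\Mat(2,S')$, where $S'$ is a complete local ring whose radical layers all have dimension one. So $S'\cong S$, and $A=K+J\cong\bB$.

Otherwise $\bar H$ is a product of copies of $\kk$. Lift its primitive idempotents to orthogonal idempotents $f_p\in H$ refining the $e_i$. There is a permutation $p\mapsto p'$ such that $f_pt=tf_{p'}$ in $G_1$. Take the elements $x_p=f_ptf_{p'}\in J$ as arrows. Then $x_px_r=0$ in $A$ unless $r=p'$. The remaining paths of length $m$ have images $f_pt^m$, which form a basis of $G_m$. So there are no other relations, and $A$ is gentle.
\end{proof}

Such a gentle algebra is specified by matching, at each vertex, the two incoming arrows with the two outgoing ones. This gives $\bL_4$ and $\bL_5$ for one vertex, and $(8)$, $(9)$, $(22)$--$(24)$ for two.

\subsection{Proof of Theorem A}\label{s33}

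The five algebras are derived tame by Proposition~\ref{gentle}. Conversely, a derived tame local algebra has at most two loops by Lemma~\ref{first}(a). With no loop it is $\bL_1$. With two it is $\bL_4$ or $\bL_5$ by Proposition~\ref{regular}. With one it is $\bL_3$ or $\kk[x]/(x^n)$, and $n\ge3$ is excluded by Lemma~\ref{comb} with
\[
u=(x^{n-1},x),\qquad v=(x),\qquad z=x^{n-1}.
\]
The last sentence of the theorem is proved in Section~\ref{s35}.\qed

\subsection{Proof of Theorem B(1)}\label{s34}

The implication (iii)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(i) is Proposition~\ref{gentle} with Lemma~\ref{D}. Let $A$ be derived tame. By Lemma~\ref{first}(a), $Q$ is one of the quivers of Table~\ref{list}. The quiver of $(2)$ admits no relations, and those of $(8)$ and $(22)$ are settled by Proposition~\ref{regular}. Four cases remain. By Lemma~\ref{corner}, Theorem~A applies to $\La_i=e_iAe_i$ whenever this algebra is finitely generated.

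\medskip
{\sc Case 1.} $a\colon1\to2$, $b\colon2\to1$.

Here $A$ is monomial. If $I=0$, $ab=0$ or $ba=0$, we get $(3)$--$(5)$. Otherwise $\La_1\cong\La_2\cong\bL_2$, so $abab=baba=0$. Up to symmetry there are three possibilities. Lemma~\ref{comb}, with $v=(a)$, excludes each:
\[
\begin{array}{lll}
aba=0,\ bab=0: & u=(ab,a,ba,b), & z=ab;\\
aba=0,\ bab\ne0: & u=(ab,a), & z=bab;\\
aba\ne0,\ bab\ne0: & u=(aba,b,aba), & z=bab.
\end{array}
\]

\medskip
{\sc Case 2.} $a,b\colon1\to2$, $c\colon2\to1$.

Let $\Sigma$ consist of $a$ and $b$. Lemma~\ref{complexes} for $\bW_1$, and its dual, give:
\begin{itemize}
\item[$(\dagger)$] no nonzero $z\in e_2J$ has $az=bz=0$, and $ca,cb$ are not both zero.
\end{itemize}
Lemma~\ref{modules} for $\bW_1$ shows that $ac$ and $bc$ are dependent modulo $J^3$. So we may assume $ac\in J^3$. Then $ac=fc$ with $f\in e_1J^2e_2$, and replacing $a$ by $a-f$ gives $ac=0$. Dually, $ca'=0$ for some $a'\in e_1Je_2$ outside $J^2$.

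If $a$ and $a'$ are independent modulo $J^2$, take $b=a'$. By $(\dagger)$ we have $ca\ne0$, and then $bca\ne0$. So $A$ is $(6)$.

Otherwise $ca\in J^3$. Then $\La_1$ is generated by $bc$ and $\La_2$ by $cb$, and $ca=g(cb)$ for a series $g$ of order at least two. If $\La_2=\kk[[cb]]$, then $g(cb)\,cb=cacb=0$ gives $g=0$. All alternating words in $b,c$ are then nonzero, so $A$ is $(7)$. If not, Theorem~A gives $(cb)^2=0$, hence $ca=0$, and also $(bc)^2=0$. Now $(\dagger)$ gives $cbc=0$, $cb\ne0$ and $bcb\ne0$. This contradicts Lemma~\ref{comb} with $u=(a)$, $v=(bcb)$, $z=c$.

\medskip
{\sc Case 3.} $c\colon1\to2$, and possibly loops $a$ at $1$ and $b$ at $2$.

Put $M=e_1Ae_2=\La_1c\La_2$, and interpret a missing loop as $0$. If $\La_1=\bL_3$, then $ac\in Mb$ by Lemma~\ref{first}(b). If $\La_1=\bL_2$, then $ac\ne0$ by Lemma~\ref{comb} with $u=(a)$, $v=(c)$, $z=a$. The dual statements hold for $\La_2$. With at most one loop, this gives $(1)$ and $(10)$--$(13)$. Let both loops be present.

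(a) $\La_1=\bL_2$, $\La_2=\bL_3$. Then $cb\in aM$, so $acb=0$ and $aM=\kk\,ac\ne0$. Thus $cb=\la ac$, and $A$ is $(19)$ or $\bD_1$. The dual case gives $(20)$ or $\bD_2$.

(b) $\La_1=\La_2=\bL_3$. Lemma~\ref{modules} for $\bW_3'$ requires two relations on the square, so $ac,cb\in J^3$. Nakayama's lemma for the cyclic $\kk[[a,b]]$-module $M$ gives $ac=cb=0$. So $A$ is $(21)$.

(c) $\La_1=\La_2=\bL_2$. If $acb\ne0$, then $A$ is $(18)$. Let $acb=0$. Lemma~\ref{complexes} for $\bW_3'$ shows that $ac$ and $cb$ are linearly independent. So $A$ is monomial, and Lemma~\ref{comb} with $u=(a,a)$, $v=(ac,b)$, $z=a$ gives a contradiction.

\medskip
{\sc Case 4.} $a\colon1\to1$, $b\colon1\to2$, $c\colon2\to1$.

Put $p=bc$. The radical $\fm$ of $\La_1$ is generated by $a$ and $p$, and $a\notin\fm^2+(p)=\La_1\cap J^2$. If $\La_1$ is $\bL_4$ or $\bL_5$, then $a,p$ form a basis of $\fm/\fm^2$. The radical of $\La_2$ is $\fn=c\La_1b$, and $\fn/\fn^2$ is a quotient of $\La_1/(p)$. So Theorem~A applies to $\La_2$ whenever $\La_1/(p)$ is finite dimensional.

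We claim that \emph{$p$ is zero or a zero divisor in $\La_1$}. Otherwise $\La_1/(p)$ is finite dimensional, and $c\la b\mapsto p\la$ identifies $\La_2$ with $\kk+p\La_1$. Then $\fn/\fn^2\cong\La_1/(p)$ contains the independent elements $1$ and $a$, so $\La_2$ is $\bL_4$ or $\bL_5$. In these two algebras the radical is spanned by zero divisors. But the zero divisors of $\kk+p\La_1$ lie in the proper subspace $p\fm$ of $p\La_1$. This proves the claim.

Note also that every nonzero ideal of $(14)$ or $(15)$ meets the corner at the vertex $1$: multiply by $b$ on the left or by $c$ on the right, as needed. So a quotient of either algebra with the same corner is the algebra itself.

(a) $\La_1=\bL_2$. Then $a^2=bc=0$ and $\fn^2=0$. So $cb$ and $cab$ are linearly dependent by Theorem~A. If $cab\ne0$, replacing $c$ by some $c-\la ca$ gives $cb=0$, and $A$ is $(16)$. Let $cab=0$. Lemma~\ref{comb} with $u=(a)$, $v=(b)$, $z=a$ shows that $ab\ne0$, and dually $ca\ne0$. Then $u=(ca,b,c)$, $v=(c)$, $z=ab$ contradicts Lemma~\ref{comb}.

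(b) $\La_1=\bL_3$ or $\bL_4$. In the first case $p=0$. In the second we may assume that $p$ is a unit times $y$, and take $a=x$. In both cases $ap=pa=0$ and $\La_1/(p)=\kk[[a]]$. By Lemma~\ref{first}(b), $ab=\la b$ with $\la\in(p)$. Then $\la p=ap=0$, which forces $\la=0$. So $ab=0$, and dually $ca=0$. For $\bL_4$ we get $(15)$. For $\bL_3$ we get $(17)$, because $cb=0$ would contradict Lemma~\ref{comb} with $u=(b)$, $v=(a)$, $z=c$.

(c) $\La_1=\bL_5$. By symmetry, assume that $y$ occurs in $p$ modulo $\fm^2$, and take $a=x$. Realize $\La_1$ in $\Mat(2,S)$ by $x=e_{21}$, $y=te_{12}$. Then $\det p=0$ by the claim, $\tr p\in tS$, and $\tr(px)$ is $t$ times a unit. Replace $c$ by $c(1-sx)$, where $s=\tr p/\tr(px)\in S$. The new $p$ has zero trace and determinant, so $p^2=0$.

Now $\fn\cdot cb\cdot\fn=c\La_1p^2\La_1b=0$. The algebra $\La_2$ is infinite dimensional, since $pa$ is not nilpotent, so it is $\bL_3$, $\bL_4$ or $\bL_5$. In these algebras the radical annihilates no nonzero element on either side. Hence $cb=0$, and $A$ is $(14)$.\qed

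\subsection{Discrete and finite type}\label{s35}

We finish the proofs of Theorem~A and Theorem~B(2),(3).

\smallskip
\emph{The discrete algebras.} By Proposition~\ref{gentle} it is enough to exclude bands. For $\bL_1$, $\bL_3$, $(1)$ and $(3)$ no vertex is split. For $(11)$ and $(13)$, one of the two partners is not joined to either partner by a nontrivial path. For $\bL_2$, $(4)$, $(5)$, $(10)$ and $(12)$, consider the nontrivial paths of $\Delta$ both of whose ends have partners. In each pair of partners, one is never the start of such a path and the other is never the end. So all paths of a band would be traversed in the same direction, which is impossible.

\smallskip
\emph{The other algebras are not discrete.} It is enough to find infinitely many minimal complexes of one vector rank which are pairwise non-isomorphic modulo a fixed power of $J$. Lemma~\ref{complexes} provides them whenever $\Ga$ is an unoriented cycle without relations: take the representations of dimension one at every vertex.

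For $\bL_4$, $\bL_5$, $(2)$, $(6)$--$(9)$, $(22)$--$(24)$ and $\bB$, the separated quiver contains such a cycle. For $(14)$ and $(15)$, use Lemma~\ref{corner}. In three more cases the cycle consists of two null sequences with common ends:
\[
(16)\colon\ (a,a),\,(b,c);\qquad (17)\colon\ (a,b,c),\,(b,c,a);\qquad (21)\colon\ (a,c),\,(c,b).
\]
For $(18)$, take $P_1\xrightarrow{ac+\la cb}P_2$. Modulo $J^3$, automorphisms only rescale this differential. For $(19)$ and $\bD_1$ we have $e_1Ae_2\,b^2=0$, and we take
\[
P_1\xrightarrow{\ (a\ \ c)\ }P_1\oplus P_2\xrightarrow{\ \binom{\la ac}{b^2}\ }P_2 .
\]
An isomorphism between two of these acts modulo $J$ by four scalars. Comparing coefficients of $a$, $c$ and $b^2$ shows that the scalars are equal. Comparing coefficients of $ac$ then shows that $\la$ is preserved. The algebras $(20)$ and $\bD_2$ are dual to these two.

\smallskip
\emph{Finite type.} Over $\bL_1$ and $(1)$ the indecomposable minimal complexes are the elementary ones, and these are finite in number up to shift. Every other discrete algebra on the lists has either a non-nilpotent cycle $w$ or arbitrarily long null sequences $u$. The complexes $P_{(w^n)}$, respectively $P_u$, are indecomposable and give infinitely many classes up to shift.\qed

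\end{document}
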